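# Hitting probabilities without inner uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dautenhahn and Saloff-Coste proved two-sided estimates for the probability that a random walk on a Harnack graph leaves an inner uniform subgraph. We show that their estimate in terms of volumes needs no inner uniformity and is equivalent to uniform $S$-transience. This gives a necessary and sufficient volume test for that property. We extend their estimate in terms of the harmonic profile to domains perforated by sets of codimension two. We also replace their upper bound $\psi\le CS$ by an exponential bound that is optimal on lattices. The method applies to graphs with sub-Gaussian heat kernel estimates.

## 1. Introduction

### 1.1 Setting

Let $X$ be an infinite connected graph with distance $d$, symmetric edge weights $\mu_{xy}$ and vertex weights $\pi$. The walk $(Z_n)$ moves from $x$ to a neighbour $y$ with probability $P(x,y)=\mu_{xy}/\pi(x)$, and otherwise stays at $x$. We assume
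$$P(x,y)\ge\kappa>0\qquad\text{if }x\sim y\text{ or }x=y.\tag{1}$$
Balls are closed, $V(x,r)=\pi(B(x,r))$, and $p_n(x,y)=P^n(x,y)/\pi(y)$. We assume throughout that, for some $\beta\ge2$ and all $n\ge\max(1,d(x,y))$,
$$p_n(x,y)\asymp\frac1{V(x,n^{1/\beta})}\exp\Big(-\big(d(x,y)^\beta/n\big)^{1/(\beta-1)}\Big).\tag{HK$_\beta$}$$
The symbol $\approx$ denotes two-sided bounds up to constant factors, and $\asymp$ also allows constants in the exponent. The case $\beta=2$ is that of *Harnack graphs*.

Let $\emptyset\ne K\subsetneq X$ and $\Gamma=X\setminus K$. We use the following notation.

- $\tau_K$ is the hitting time of $K$, $\sigma_B$ is the exit time of $B$, and $\psi_K(x)=\mathbb P^x(\tau_K<\infty)$.
- $\partial\Gamma\subset K$ and $\partial_I\Gamma\subset\Gamma$ are the outer and inner vertex boundaries.
- $d_\Gamma$ and $B_\Gamma$ are the distance and balls of the subgraph $\Gamma$, and $p_n^\Gamma$ is the heat kernel of the walk killed on $K$.

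The subgraph $\Gamma$ is *uniformly $S$-transient* if there are $L,\varepsilon>0$ such that $\psi_K(x)\le1-\varepsilon$ whenever $d(x,K)\ge L$. It is *inner uniform* if any $x,y\in\Gamma$ are joined in $\Gamma$ by a path $x_0,\dots,x_k$ with $k\le Cd_\Gamma(x,y)$ and $d(x_j,K)\ge c(1+\min(j,k-j))$.

A *profile* is a function $h$ that vanishes on $K$ and is positive and harmonic on $\Gamma$. The *$h$-transform* is the graph $\Gamma$ with weights $h(x)h(y)\mu_{xy}$ and $\pi_h=h^2\pi$. Its heat kernel is $p^\Gamma_n(x,y)/(h(x)h(y))$, and we write $V_h(x,r)=\pi_h(B_\Gamma(x,r))$.

For $A\subset X$ put
$$\theta_A(x,r)=\frac{r^\beta\,\pi(A\cap B(x,r))}{V(x,r)},\qquad S_A(x)=\sum_{n\ge1}\frac{\pi(A\cap B(x,n^{1/\beta}))}{V(x,n^{1/\beta})}.$$

### 1.2 Previous results

Following work of Grigor'yan and Saloff-Coste on compact subsets of manifolds [GS], Dautenhahn and Saloff-Coste [DS] proved the following for $\beta=2$.

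- For every $K$, $\psi_K\le CS_{\partial\Gamma}$ on $\Gamma$ [DS, Theorem 2.1].
- If $\Gamma$ is inner uniform, then [DS, Theorem 3.4 and Lemma 3.1]
$$\psi_K(x)\approx\sum_{n\ge1}\ \sum_{\substack{y\in\partial_I\Gamma\\ d_\Gamma(x,y)^\beta\le n}}\frac{h(x)h(y)\pi(y)}{V_h(x,n^{1/\beta})},\tag{2}$$
$$V_h(x,r)\approx\Big(\max_{B_\Gamma(x,r)}h\Big)^2\pi(B_\Gamma(x,r)).\tag{3}$$
If $\Gamma$ is also uniformly $S$-transient, then $h\approx1$ and (2) becomes a sum of volume ratios.
- For inner uniform $\Gamma$, boundedness of that volume sum away from $K$ is necessary for uniform $S$-transience. Its uniform convergence to $0$ as $d(x,K)\to\infty$ is sufficient [DS, Theorem 3.5].

The two-sided estimates rest on [GyS, H] and are applied to glued graphs in [DS2]. Related estimates for diffusions on fractal-type spaces also assume uniform or inner uniform domains [KM, Li].

For arbitrary sets, Martin capacity determines $\psi_K$ within a factor of two [BPP]. This does not decide whether $\psi_K$ stays away from $1$. The recent bounds of Li and Lou [LL] for arbitrary sets identify the small-time exponential rate of the hitting time distribution.

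Dautenhahn and Graves-McCleary [DG] treat *soft* killing, by Kato-class potentials, under (HK$_\beta$). For soft killing, Jensen's inequality bounds the survival probability from below. That argument fails for the hard killing considered here.

### 1.3 New results

Let $\Phi(t)=\min(t,\sqrt t)$. Lemma 3.1 provides $\eta>0$ and the unbounded gauge
$$\omega(r)=(\log 2r)^\eta\ \text{ in general},\qquad\omega(r)=r^\eta\ \text{ if }\beta=2,\qquad\omega(r)=r\ \text{ on }\mathbb Z^D.$$

**Theorem A.** There are $c_0,C>0$, independent of $K$, with the following property. Let $x\in\Gamma$ and $N\ge0$ be such that $\theta_K(x,r)\le c_0\,\omega(r)$ for $1\le r\le2^N$. Then
$$\mathbb P^x\big(\sigma_{B(x,2^N)}\le\tau_K\big)\ge\exp\Big(-C\sum_{k=0}^N\Phi\big(\theta_K(x,2^k)\big)\Big).$$
In particular,
$$\psi_K(x)\le1-e^{-CS_{\partial\Gamma}(x)}\qquad\text{whenever }\ \omega(d(x,K))\ge CS_{\partial\Gamma}(x).\tag{4}$$

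On $\mathbb Z^D$ the hypothesis reads $|K\cap B(x,r)|\le cr^{D-1}$. A sphere around $x$ shows that this order is optimal. For $D\ge3$ the function $\Phi$ is optimal too (Proposition 8.1).

**Theorem B.** Suppose $d(\cdot,K)$ is unbounded. The following are equivalent.

1. $\Gamma$ is uniformly $S$-transient.
2. $\sup_\Gamma S_{\partial\Gamma}<\infty$.
3. $\sup_XS_K<\infty$.
4. $\psi_K\approx S_{\partial\Gamma}$ on $\Gamma$.

The assumption only excludes the case in which uniform $S$-transience holds vacuously.

**Theorem C.** Let $\Gamma=U\setminus F$, where either $U=X$, or $\beta=2$ and $U$ is an infinite inner uniform subgraph. Suppose that
$$r^\beta\pi(F\cap B_U(x,r))\le M\pi(B_U(x,r))\quad(x\in U,\ r\ge1),\qquad d_\Gamma\le\Lambda d_U\ \text{ on }\Gamma.$$
Then $\Gamma$ has a profile $h$, unique up to a scalar, and the $h$-transform satisfies (HK$_\beta$). Estimates (2) and (3) hold, and for $x\in\Gamma$ and $v\in\partial\Gamma$,
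$$\mathbb P^x(\tau_K<\infty,\ Z_{\tau_K}=v)\approx\sum_{y\in\Gamma,\ y\sim v}\ \sum_{n\ge\max(1,d_\Gamma(x,y)^\beta)}\frac{h(x)h(y)\pi(y)}{V_h(x,n^{1/\beta})}.\tag{5}$$

The case $F=\emptyset$ is the main theorem of [DS]. When $U\neq X$, our proof uses the known theory for $U$. On $\mathbb Z^D$, $D\ge3$, the factor $r^2$ in the hypothesis cannot be replaced by a smaller power.

**Theorem D.** If $\beta=2$, the following are equivalent.

- (a) $\sup_\Gamma\psi_K<1$.
- (b) $\sup_XS_K<\infty$, and $d_\Gamma\le\Lambda d$ on $\Gamma$ for some $\Lambda$.
- (c) $\Gamma$ is connected, and $p_n^\Gamma(x,y)$ obeys the two-sided bound in (HK$_\beta$) for all $x,y\in\Gamma$ and $n\ge\max(1,d_\Gamma(x,y))$.
- (d) $p_n^\Gamma(x,x)\ge c/V(x,n^{1/\beta})$ for all $x\in\Gamma$ and $n\ge1$.

For every $\beta$, (b)⇒(c)⇒(d)⇒(a).

Theorem D removes inner uniformity from the Gaussian bounds on $p^\Gamma$ in [DS, Corollary 3.1]. Section 8 gives subgraphs of $\mathbb Z^D$ that are covered by Theorems B–D and are not inner uniform.

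The main new tool is Lemma 3.1, a Poincaré-type inequality that ignores the edges meeting $K$. It lets us compare medians of harmonic functions across scales, without chains of balls that avoid $K$. We combine it with Moser's logarithmic estimate [M], a Carleson-type estimate, and the box argument of Bass–Burdzy and Aikawa [BaBu, A].

## 2. Preliminaries

Constants depend only on those in (1), in (HK$_\beta$), and in the hypotheses at hand. Norms are in $\ell^2(\pi)$. Put
$$\mathcal E_A(u)=\sum_{\{a,b\}\subset A}\mu_{ab}|u(a)-u(b)|^2,\qquad\mathcal E=\mathcal E_X,\qquad G=\sum_{n\ge0}P^n.$$
The edges meeting a set $A$ have total weight at most $\pi(A)$. If $f\ge0$ and $Pf(a)\le f(a)$, then
$$f(a)\ge\kappa f(b)\qquad\text{for }b\sim a.\tag{6}$$

We use the following known facts; see [De, GT, BB] for (F1)–(F4). Here $B=B(x,r)$, $r\ge1$, and $bB=B(x,br)$.

- **(F1)** $V$ is doubling, and $\sum_B|u-u_B|^2\pi\le Cr^\beta\mathcal E_{2B}(u)$, where $u_B$ is the mean of $u$ on $B$.
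- **(F2)** There is a *cutoff for $B$*: a function $\zeta:X\to[0,1]$, equal to $1$ on $B$ and $0$ off $2B$, with $\mathcal E(\zeta)\le C\pi(B)/r^\beta$.
- **(F3)** $\mathbb P^x(\sigma_B\le n)\le Ce^{-cr/n^{1/\beta}}$ and $\sup_y\mathbb E^y\sigma_B\le Cr^\beta$. Consequently $\mathcal E(f)\ge cr^{-\beta}\|f\|^2$ for $f$ supported in $B$.
- **(F4)** For some $\alpha\in(0,1]$, $|P^nf(a)-P^nf(b)|\le C(d(a,b)/n^{1/\beta})^\alpha\|f\|_\infty$. This is the Hölder estimate given by the parabolic Harnack inequality.
- **(F5)** [GT, Theorem 3.1] A graph satisfying (1) satisfies (HK$_\beta$) if it is doubling, satisfies the elliptic Harnack inequality, and has $\operatorname{Cap}(B,bB)\approx\pi(B)/r^\beta$ for each fixed $b\ge2$. Here $\operatorname{Cap}(B,bB)$ is the least energy of a function equal to $1$ on $B$ and $0$ off $bB$.
- **(F6)** ([KZ]; for graphs, [BR, §1.4].) If $\beta=2$, there is $p\in[1,2)$ such that $\sum_B|u-u_B|^p\pi\le Cr^p\sum_{\{a,b\}\subset2B}\mu_{ab}|u(a)-u(b)|^p$. On $\mathbb Z^D$ one can take $p=1$.

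A set $E$ *fills a fraction $\delta$* of $B$ if $\pi(E\cap B)\ge\delta\pi(B)$. A *median* $m_f(x,r)$ is a number $m$ such that $\{f\le m\}$ and $\{f\ge m\}$ each fill half of $B(x,r)$. By doubling, fix $\delta_0>0$ such that
$$V(y,\rho)\ge2\delta_0V(x,r)\qquad\text{if }B(y,\rho)\subset B(x,r)\text{ and }\rho\ge r/8.$$
Doubling also gives $\theta_A(x,r)\le C\theta_A(x,r')$ for $r\le r'\le2r$.

**Lemma 2.1.**

(a) There are $c_1\in(0,1)$ and an integer $s\ge5$ such that the following holds. If $E$ fills half of $B=B(x,r)$, $r\ge1$, and $n=\lceil(2r)^\beta\rceil$, then $\mathbb P^y(Z_n\in E,\ \sigma_{2^sB}>n)\ge c_1$ for all $y\in B$.

(b) If $n\ge1$ and $\mathbb P^x(Z_n\in E)\ge\varepsilon$, then $E$ fills a fraction $c_\varepsilon$ of $B(x,C_\varepsilon n^{1/\beta})$. We may take $C_\varepsilon\ge2$.

(c) Let $B_k=B(x,2^k)$ and $B_\infty=X$. If $0\le i\le j\le\infty$, $i<\infty$ and $A\subset B_j$, then
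$$\frac1{\pi(B_i)}\sum_{y\in B_i}\pi(y)\sum_{0\le n\le2^{\beta j}}P^n1_A(y)\le C\sum_{k=i}^j\theta_A(x,2^k).$$

(d) $G1_A(x)\approx S_A(x)\approx\sum_{k\ge0}\theta_A(x,2^k)$. In particular $\theta_A(x,r)\le CS_A(x)$ for $r\geq1$.

*Proof.* (a) The lower heat kernel bound gives $\mathbb P^y(Z_n\in E)\ge2c_1$. By (F3), choose $s$ so that the exit probability is at most $c_1$.

(b) By (F3), choose $C_\varepsilon$ so that $Z_n$ lies outside the ball with probability at most $\varepsilon/2$. Then use $p_n(x,\cdot)\le C/V(x,n^{1/\beta})$ and doubling.

(c) Given $n$, let $k$ be the least integer $k\ge i$ with $n\le2^{\beta k}$. Then
$$\frac1{\pi(B_i)}\sum_{y\in B_i}\pi(y)p_n(y,v)\le\frac C{\pi(B_k)}e^{-cd(x,v)/2^k}.$$
For $k>i$ this follows from (HK$_\beta$). For $k=i$ the left side equals $\mathbb P^v(Z_n\in B_i)/\pi(B_i)$, and (F3) applies.

Sum against $\pi(v)$ over $v\in A$ by dyadic shells, and then over $n$. By doubling, the quantity in (c) is at most
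$$C\sum_{t\ge0}e^{-c2^t}\sum_{k=i}^j\theta_A(x,2^{k+t}).$$
Since $\theta_A(x,2^l)\le2^{\beta(l-j)}\theta_A(x,2^j)$ for $l\ge j$, the inner sum is at most $C2^{\beta t}\sum_{k=i}^j\theta_A(x,2^k)$.

(d) The second comparison follows from doubling. The lower heat kernel bound gives $G1_A\ge cS_A$. Part (c) with $i=0$ and $j=\infty$ gives the reverse inequality. ∎

## 3. A Poincaré inequality that ignores the obstacle

**Lemma 3.1.** There is $\eta>0$ such that the following holds, with $\omega$ as in §1.3. For each $\delta>0$ there is $\gamma=\gamma(\delta)>0$ with this property. Let $B=B(x,r)$, $r\ge1$, and let $K\subset X$ satisfy
$$\theta_K(x,7r)\le\gamma\,\omega(r).\tag{7}$$
If $u:X\to[0,1]$, and $\{u=0\}$ and $\{u=1\}$ each fill a fraction $\delta$ of $B$, then
$$\mathcal E_{7B\setminus K}(u)\ge\gamma\,\pi(B)/r^\beta.$$

*Proof.* Put
$$Q=\pi(B)/r^\beta,\qquad E=\mathcal E_{7B\setminus K}(u)/Q,\qquad M=\pi(K\cap7B)/Q.$$
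Then $M\le C\gamma\omega(r)$, and we may assume $E\le1$.

If $\beta=2$, split the edges in (F6) according to whether they meet $K$. Hölder's inequality gives $\delta\le C(r^{p-2}M+E^{p/2})$. This proves the lemma with $\omega(r)=r^{2-p}$.

For general $\beta$, the variance of $u$ on $B$ is at least $\delta/2$. We show that, for $r$ larger than a constant,
$$\delta\le C\big(E+(1+M)(\log r)^{-\eta}\big),\qquad\eta=\frac2{4+\beta/\alpha}.\tag{8}$$
For small $\gamma$, this proves the lemma when $r\ge r(\delta)$. For $r<r(\delta)$, (F1) gives $\delta\le C(E+M)$, and it suffices to decrease $\gamma$.

The idea is that a jump of $e^{i\xi u}$ across $K$ has size at most $2$, however large $\xi$ is. We smooth this function and recover $u$ from its argument.

*Step 1: smoothing.* Let $\xi=(\log r)^{\eta/2}$, let $\zeta$ be a cutoff for $3B$, and put $f=\zeta u$ and $g=\zeta e^{i\xi u}$. Then
$$\mathcal E(f)\le C(1+M)Q,\qquad\mathcal E(g)\le C(\xi^2E+1+M)Q.$$
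By (F3) and (F4), there is a power of two $J\approx\xi^{\beta/\alpha}$ such that, for every $t\ge1$, the function $v=P^{Jt}f$ satisfies
$$\mathbb E^a|v(Z_t)-v(a)|\le\frac1{4\xi},\qquad|v(a)-v(b)|\le\frac1\xi\quad(a\sim b).\tag{9}$$
Note that $\log r\approx\xi^4J$.

For $\lambda\in[-1,1]$ we have $|1-\lambda^n|\le\min(2,n(1-\lambda))$. Hence $\sum_{k\ge0}2^{-k}(1-\lambda^{2^k})^2\le C(1-\lambda)$, and the spectral theorem gives
$$\sum_{k\ge0}2^{-k}\|f-P^{2^k}f\|^2\le C\mathcal E(f).$$
For large $r$, the interval $[J,r]$ contains at least $c\log r$ powers of two. So we can fix an integer $t\ge1$, with $Jt\le r$, such that $v=P^{Jt}f$ satisfies
$$\|f-v\|^2\le\frac{CJt}{\log r}\,\mathcal E(f)\le Ct\,\xi^{-4}(1+M)Q.$$

By (1), the spectrum of $P$ lies in $[-1+2\kappa,1]$. Hence $\mathcal E(P^t\phi)\le C\|\phi\|^2/t$ and $\mathcal E(P^t\phi)\le\mathcal E(\phi)$. Put $q=P^t|f-v|$ and $H=P^tg$. Then $\mathcal E(H)\le\mathcal E(g)$ and, since $t\le r^\beta$,
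$$\mathcal E(q)\le C\xi^{-4}(1+M)Q,\qquad\|q\|^2\le\|f-v\|^2\le C\xi^{-4}(1+M)\pi(B).\tag{10}$$

*Step 2: recovering the argument.* Call $a\in2B$ *good* if $q(a)\le1/(4\xi)$. A walk started in $2B$ lies in $3B$ at time $t$, and $\zeta=1$ there. So for good $a$, (9) gives
$$|H(a)-e^{i\xi v(a)}|\le\xi\,\mathbb E^a|f(Z_t)-v(a)|\le\xi q(a)+\tfrac14\le\tfrac12.$$
For good $a$ define
$$w(a)=v(a)+\xi^{-1}\operatorname{Arg}\big(H(a)e^{-i\xi v(a)}\big).$$
At good points, $|w-v|\le1/\xi$, $|H|\ge1/2$ and $e^{i\xi w}=H/|H|$.

If $a\sim b$ are both good, then $\xi|w(a)-w(b)|\le3$ by (9). Since $|z|\le2|e^{iz}-1|$ for real $|z|\le3$, it follows that
$$\xi|w(a)-w(b)|\le8|H(a)-H(b)|.\tag{11}$$

*Step 3: applying (F1).* Let $\bar w$ be $w$ truncated to $[0,1]$. On $2B$ define $W=(1-4\xi q)_+\bar w$ at good points and $W=0$ elsewhere. On an edge with a bad endpoint, $|W(a)-W(b)|\le4\xi|q(a)-q(b)|$. On the other edges use (11). With (10) this yields
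$$\mathcal E_{2B}(W)\le C\xi^{-2}\mathcal E(g)+C\xi^2\mathcal E(q)\le C\big(E+(1+M)\xi^{-2}\big)Q.$$
Also $|W-u|\le|f-v|+\xi^{-1}+4\xi q$ at every point of $B$. So (10) gives
$$\sum_B|W-u|^2\pi\le C(1+M)\xi^{-2}\pi(B).$$
Applying (F1) to $W$ proves (8). ∎

**Lemma 3.2.** Assume (7). Let $f\ge0$ on $X$ satisfy $Pf\le f$ on $14B\setminus K$. If $\{f\le a\}$ and $\{f\ge b\}$ each fill a fraction $\delta$ of $B$, then
$$b\le a\exp\Big(C_\delta\sqrt{1+\theta_K(x,16r)}\Big).$$

*Proof.* We may assume $b>a$. Adding a constant to $f$, $a$ and $b$ and letting it tend to zero, we may also assume $f>0$.

Let $\phi=\zeta1_{X\setminus K}$, where $\zeta$ is a cutoff for $7B$. Summation by parts gives
$$0\le\sum_y(f-Pf)(y)\frac{\phi(y)^2}{f(y)}\pi(y)=\mathcal E(\phi)-\sum_{\{y,z\}}\mu_{yz}f(y)f(z)\Big(\frac{\phi(y)}{f(y)}-\frac{\phi(z)}{f(z)}\Big)^2.$$
We have $\phi=1$ on $7B\setminus K$, and $(t-t')^2/(tt')\ge\log^2(t/t')$ for $t,t'>0$. Therefore
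$$\mathcal E_{7B\setminus K}(\log f)\le\mathcal E(\phi)\le\mathcal E(\zeta)+\pi(K\cap16B)\le C\big(1+\theta_K(x,16r)\big)\frac{\pi(B)}{r^\beta}.$$
Apply Lemma 3.1 to the truncation of $\log(f/a)/\log(b/a)$ to $[0,1]$. ∎

## 4. Proof of Theorem A

Put $B_k=B(x,2^k)$ and $R=2^N$. Replacing $K$ by $K\cap B_N$ does not change the event, so assume $K\subset B_N$. The function
$$f(y)=\mathbb P^y(\sigma_{B_N}\le\tau_K)$$
equals $1$ off $B_N$ and satisfies $Pf\le f$ off $K$. Write
$$\theta_k=\theta_K(x,2^k),\qquad t_k=\theta_{k+s+1},\qquad\Sigma=\sum_{k=0}^N\Phi(\theta_k).$$
Let $m_k=m_f(x,2^k)$ for $k\le N$, and set $m_{N+1}=1$. Since $\theta_k\le2^{\beta(k-N)}\theta_N$ for $k\ge N$, we have $\sum_{k=0}^N\Phi(t_k)\le C\Sigma$.

*Step 1: one scale.* If $c_0$ is small, (7) holds with $\delta=\delta_0$ for $1\le r\le4R$. Lemma 3.2 on $B_{k+2}$ gives
$$m_{k+1}\le m_k\exp\big(C\sqrt{1+t_k}\big),\qquad0\le k\le N.\tag{12}$$
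For $k=N$ we used that $f=1$ on a ball $B(z,R)$ with $d(x,z)=3R$.

*Step 2: a block of sparse scales.* We claim that there is $\varepsilon_1\in(0,1)$ such that, for $0\le i<j\le N$,
$$\sum_{k=i}^{j-1}t_k\le\varepsilon_1\quad\Longrightarrow\quad m_i\ge\tfrac12c_1m_j.\tag{13}$$
Let $n=\lceil2^{\beta(j+1)}\rceil$. Let $w(y)$ be the probability that the walk from $y$ hits $K\cap B_{j+s}$ by time $n$. By Lemma 2.1(c), the mean of $w$ on $B_i$ is at most
$$C\sum_{k=i}^{j+s}\theta_k\le C\sum_{k=i}^{j-1}t_k\le C\varepsilon_1.$$
For small $\varepsilon_1$, we have $w\le c_1/2$ on more than half of $B_i$. So some $y\in B_i$ has both $w(y)\le c_1/2$ and $f(y)\le m_i$.

By Lemma 2.1(a), the walk from $y$ has $\tau_K>n$ and $f(Z_n)\ge m_j$ with probability at least $c_1/2$. Optional stopping gives $f(y)\ge c_1m_j/2$, which proves (13).

*Step 3: combining scales.* Partition $\{0,\dots,N\}$ into consecutive intervals $[i,j]$. Given $i$, take the largest $j\le N$ with $\sum_{k=i}^{j-1}t_k\le\varepsilon_1$. By (12) and (13),
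$$m_{j+1}\le m_i\exp\big(C(1+\Phi(t_j))\big).$$
Every interval except possibly the last has $\sum_{k=i}^j\Phi(t_k)\ge\varepsilon_1$. So there are at most $1+C\Sigma$ intervals. Since $f(x)\ge\kappa m_0$ by (6), we obtain
$$f(x)\ge e^{-C(1+\Sigma)}.$$
This proves the bound unless $\Sigma$ is smaller than a fixed constant.

*Step 4: small $\Sigma$.* In this case $\Sigma=\sum_{k\le N}\theta_k$. The quantity $1-f(x)$ is at most the expected number of visits to $K$ before $\sigma_{B_N}$. Visits up to time $n_0=\lfloor R^\beta\rfloor$ contribute at most $C\Sigma$, by Lemma 2.1(c). For $n>n_0$, the Markov property and (HK$_\beta$) give
$$\mathbb P^x(Z_n\in K,\ \sigma_{B_N}>n)\le C\,\mathbb P^x(\sigma_{B_N}>n-n_0)\,\frac{\pi(K)}{V(x,R)}.$$
By (F3), these terms sum to at most $C\theta_N$. Thus $f(x)\ge1-C\Sigma\ge e^{-2C\Sigma}$.

*Proof of (4).* On $\Gamma$ we have $\psi_K=\psi_{\partial\Gamma}$ and $d(\cdot,K)=d(\cdot,\partial\Gamma)$. The quantity $\theta_{\partial\Gamma}(x,r)$ vanishes for $r<d(x,K)$ and is always at most $CS_{\partial\Gamma}(x)$. So the hypothesis of the theorem holds for $\partial\Gamma$ and every $N$. Let $N\to\infty$ and use Lemma 2.1(d). ∎

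## 5. Proof of Theorem B

On $\Gamma$, the strong Markov property gives
$$\psi_K\le G1_{\partial\Gamma}\le G1_K\le\psi_K\sup_XG1_K.$$
With Lemma 2.1(d), this proves 3⇒4. The implication 4⇒2 holds because $\psi_K\le1$. The implication 2⇒1 follows from (4), since $\omega$ is unbounded.

It remains to prove 1⇒3. Take $L\ge1$ to be an integer and put
$$h=1-\psi_K,\qquad\Gamma_L=\{d(\cdot,K)\ge L\},\qquad F=\{d(\cdot,K)=L\}.$$
We use only that $\Gamma_L\ne\emptyset$ and $h\ge\varepsilon$ on $\Gamma_L$.

*Step 1: $G1_F$ is bounded.* The function $\nu=Ph-h$ is nonnegative. Since $\sum_{k<n}P^k\nu=P^nh-h$, we have $G\nu\le1$.

Given $z\in F$, take a geodesic from $z$ to a nearest point $v\in K$. Applying (6) along it gives $\nu(v)=Ph(v)\ge\kappa^L\varepsilon$. Hence $P^L\nu\ge\kappa^{2L}\varepsilon1_F$, and so $G1_F\le C$. In particular, $\theta_F(x,r)\le C$ for all $x$ and all $r\ge1$.

*Step 2: $\Gamma_L$ is large.* From any point outside $\Gamma_L$, the walk hits $K$ within $L$ steps with probability at least $\kappa^L$. So there is $N$ such that, from any starting point, the probability that $Z_0,\dots,Z_N\in\Gamma\setminus\Gamma_L$ is at most $\varepsilon/2$.

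A walk from $z\in\Gamma_L$ avoids $K$ forever with probability at least $\varepsilon$. For each $n\ge0$, it therefore visits $\Gamma_L$ during $[n,n+N]$ with probability at least $\varepsilon/2$. By laziness,
$$\mathbb P^z(Z_n\in\Gamma_L)\ge\kappa^N\varepsilon/2\qquad\text{for all }n\ge0.\tag{14}$$

*Step 3: $K$ lies close to $F$.* Let $y\in K$ and $\rho=d(y,\Gamma_L)$. A nearest point $z\in\Gamma_L$ belongs to $F$. By (14) and Lemma 2.1(b), $\Gamma_L$ fills a fixed fraction of a ball $B=B(z,r)$ with $2\rho\le r\le C\rho$. The complement of $\Gamma_L$ contains $B(y,\rho/2)$, so it also fills a fixed fraction of $B$.

Every edge leaving $\Gamma_L$ meets $F$, so $\mathcal E_{7B\setminus F}(1_{\Gamma_L})=0$. Since $\theta_F$ is bounded, this contradicts Lemma 3.1, applied with obstacle $F$, once $\rho$ is large.

Thus $\rho\le\rho_0$ for a fixed integer $\rho_0$. Then $1_K\le\kappa^{-\rho_0}P^{\rho_0}1_F$, and $G1_K\le CG1_F\le C$. ∎

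## 6. Proof of Theorem C

First suppose $U=X$, so that $\theta_K\le M$ and $d_\Gamma\le\Lambda d$. Fix $r_0\ge1$ such that every ball of radius at least $r_0$ satisfies (7) with $\delta=\delta_0$ and has less than half of its measure in $K$.

**Lemma 6.1 (Carleson estimate and boundary Harnack principle).** Let $x\in X$ and $r\ge r_0$. Let $f$ and $g$ vanish on $K$, be positive on $\Gamma$, and be harmonic on $\Gamma\cap B(x,70\Lambda r)$. Then
$$f\le Cm_f(x,r)\quad\text{on }B(x,3r),\tag{15}$$
$$\frac f{m_f(x,r)}\le C\,\frac g{m_g(x,r)}\quad\text{on }B(x,r).\tag{16}$$

*Proof.* Let $y\in B(x,4r)$ and $r_0\le\ell\le r$. Lemma 3.2 compares medians on nested balls whose radii are within a factor $8$. Use it on balls about $y$ with radii doubling from $\ell$ to $r$, and then on $B(x,5r)$. For a constant $N\ge1$ this gives
$$c(\ell/r)^Nm_f(x,r)\le m_f(y,\ell)\le C(r/\ell)^Nm_f(x,r).\tag{17}$$

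Both $\{f\le m_f(y,r_0)\}$ and $\{f\ge m_f(y,r_0)\}$ meet $\Gamma\cap B(y,r_0)$. Applying (6) along paths in $\Gamma$ of length at most $\Lambda r_0$ gives
$$f(y)\approx m_f(y,r_0)\qquad\text{for }y\in\Gamma\cap B(x,4r).\tag{18}$$
The same estimates hold for $g$.

*Proof of (15).* Put $\rho(y)=4r-d(x,y)$, and let $y$ maximize $f\rho^N$ on $B(x,4r)$. Then $y\in\Gamma$ and $\rho(y)>0$. Fix $\epsilon\in(0,2^{-s-1})$ with
$$(1-c_1)(1-2^{s+1}\epsilon)^{-N}\le1-c_1/2,$$
and let $\ell=\epsilon\rho(y)$.

Suppose $\ell\ge r_0$. The function $f$ is subharmonic on all of $B(x,4r)$, including $K$. Lemma 2.1(a), optional stopping and the maximality of $y$ give
$$f(y)\le m_f(y,\ell)+(1-c_1)\max_{B(y,2^{s+1}\ell)}f\le m_f(y,\ell)+(1-c_1/2)f(y).$$
By (17), $f(y)\le C(r/\ell)^Nm_f(x,r)$. If $\ell<r_0$, the same bound follows from (18) and (17). In both cases $\max f\rho^N\le Cr^Nm_f(x,r)$, which gives (15).

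*Proof of (16).* Normalize so that $m_f(x,r)=m_g(x,r)=1$. Put $\ell_j=C_12^{-j/N}r$. By (17) and (18), we can choose $C_1$ so large that:

- if $r_0\le\ell_j\le r$, then $m_g(y,\ell_j)\ge2^{-j}$ for all $y\in B(x,4r)$;
- if $\ell_j<r_0$, then $g\ge2^{-j}$ on $\Gamma\cap B(x,4r)$.

Let $R_j=r+2^{s+1}\sum_{i\ge j}i^2\ell_i$, and fix a constant $j_0\ge1$ with $R_{j_0}\le2r$. For $j\ge j_0$, let $a_j$ be the maximum of $f/g$ on $B(x,R_j)\cap\{g\ge2^{-j}\}$, or $0$ if this set is empty. By (15), $a_{j_0}\le C$.

Suppose $\ell_j\ge r_0$. Start the walk at $y\in B(x,R_{j+1})$ with $g(y)\ge2^{-j-1}$. Stop it at the first time $T$ at which it hits $K\cup\{g\ge2^{-j}\}$ or leaves $B(x,R_j)$.

By Lemma 2.1(a), the walk from any $z\in B(x,R_j)$ hits $\{g\ge2^{-j}\}$ before leaving $B(z,2^s\ell_j)$ with probability at least $c_1$. Since $R_j-R_{j+1}=2^{s+1}j^2\ell_j$, the first $j^2$ successive trials of this kind take place inside $B(x,R_j)$. Hence
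$$\mathbb P^y\big(Z_T\notin B(x,R_j)\big)\le(1-c_1)^{j^2}.$$
Optional stopping for $f$ and $g$, together with (15), gives
$$f(y)\le a_jg(y)+C(1-c_1)^{j^2}.$$
Therefore $a_{j+1}\le a_j+C2^j(1-c_1)^{j^2}$.

These increments are summable. So $a_j\le C$ for the first $j\ge j_0$ with $\ell_j<r_0$. For that $j$, the set defining $a_j$ contains $\Gamma\cap B(x,r)$. ∎

**Proof of Theorem C when $U=X$.** The graph $\Gamma$ is infinite and connected. Fix $o\in\Gamma$, and normalize the functions $y\mapsto\mathbb P^y(\sigma_{B(o,R)}<\tau_K)$ to equal $1$ at $o$. By (6), a subsequence converges to a profile $h$ as $R\to\infty$. The $h$-transform satisfies (1) with $\kappa^2$ in place of $\kappa$. We check the three conditions of (F5).

*Doubling.* By (15) for $r\ge r_0$, and by (6) for bounded $r$,
$$\pi_h(B(x,3r))\approx\pi_h(B(x,r))\approx\Big(\max_{B(x,3r)}h\Big)^2V(x,r),\qquad x\in\Gamma.\tag{19}$$
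Since $\Gamma\cap B(x,r/\Lambda)\subset B_\Gamma(x,r)\subset B(x,r)$, the volume $V_h(x,r)$ is comparable to these quantities. This gives doubling and the lower bound in (3). The upper bound in (3) is trivial.

*Elliptic Harnack inequality.* Let $r\ge r_0$, and let $u>0$ be harmonic for the $h$-transform on $B_\Gamma(x,70\Lambda^2r)$. Apply (16) to $uh$ and $h$, in both orders. This gives $\max u\le C\min u$ on $B_\Gamma(x,r)$. Bounded radii are covered by (6). Chaining along geodesics of $\Gamma$ reduces the dilation constant to $2$.

*Capacity.* Let $\mathcal E^h$ be the energy of the $h$-transform. For finitely supported $\phi$ we have $\mathcal E^h(\phi)=\mathcal E(h\phi)$. If $\phi=1$ on $B_\Gamma(x,r)$ and $\phi=0$ off $B_\Gamma(x,br)$, then (F3) gives $\mathcal E^h(\phi)\ge c(br)^{-\beta}V_h(x,r)$.

For the upper bound with $r\ge4\Lambda$, cover $B_\Gamma(x,r)$ by boundedly many balls $B(y,r/(4\Lambda))$ with $y\in B_\Gamma(x,r)$. Let $\phi$ be the maximum of their cutoffs. On $\Gamma$ it vanishes off $B_\Gamma(x,3r/2)$, and $\mathcal E^h(\phi)\le Cr^{-\beta}V_h(x,r)$ by (19). For $r<4\Lambda$, use the indicator of $B_\Gamma(x,r)$.

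So the $h$-transform satisfies (HK$_\beta$). By the Harnack inequality, its positive harmonic functions are constant. This gives uniqueness of $h$.

Summing the heat kernel estimate over $n$ gives
$$\sum_{n\ge0}p_n^\Gamma(x,y)\approx h(x)h(y)\sum_{n\ge\max(1,d_\Gamma(x,y)^\beta)}\frac1{V_h(x,n^{1/\beta})}.$$
Indeed, put $\rho=\max(1,d_\Gamma(x,y))$. By doubling, the terms with $n<\rho^\beta$ contribute at most $Ch(x)h(y)\rho^\beta/V_h(x,\rho)$, which the remaining terms dominate. Finally,
$$\mathbb P^x(\tau_K=n+1,\ Z_{n+1}=v)=\sum_{y\in\Gamma,\ y\sim v}p_n^\Gamma(x,y)\mu_{yv},$$
and $\mu_{yv}\approx\pi(y)$. Summing over $n$ gives (5). Summing (5) over $v$ gives (2).

**Proof of Theorem C for inner uniform $U$.** Let $h_U$ be the profile of $U$. By [H], as stated in [DS, Theorem 3.2, Lemma 3.1 and Remark 3.3], the $h_U$-transform $X'$ of $U$ is a Harnack graph, and (3) holds for $U$.

By (3) for $U$, the set $F$ satisfies $\theta_F\le CM$ in $X'$. So the case already proved applies to $\Gamma\subset X'$, and yields a profile $h'$. The map $h'\mapsto h=h_Uh'$ is a bijection from the profiles of $\Gamma$ in $X'$ to those in $X$, and the two transforms coincide. This gives uniqueness and (HK$_\beta$), and then (5) and (2) follow as above.

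For (3), combine (19) in $X'$ with (3) for $U$:
$$V_h(x,r)\ge c\Big(\max_{B_U(x,r)}h'\Big)^2\Big(\max_{B_U(x,r)}h_U\Big)^2\pi(B_U(x,r)).$$
The right side dominates the right side of (3). ∎

## 7. Proof of Theorem D

**(b)⇒(c).** Since $\theta_K$ is bounded, Theorem C applies. By (4), there is $L$ such that $1-\psi_K\ge c$ at distance at least $L$ from $K$.

For $r\ge L$, the part of $B(x,r)$ within distance $L$ of $K$ has measure at most
$$C_L\,\pi(K\cap B(x,2r))\le Cr^{-\beta}V(x,r).$$
So every $x\in\Gamma$ lies within bounded distance of a point where $1-\psi_K\ge c$. By (6) and $d_\Gamma\le\Lambda d$, the function $h=1-\psi_K$ is a profile with $h\approx1$ on $\Gamma$. Then $V_h\approx V$ by (19), and (c) follows from Theorem C.

**(c)⇒(d)** is immediate.

**(d)⇒(a).** Use $p_{2n}^\Gamma(x,x)\le C\,\mathbb P^x(\tau_K>n)/V(x,n^{1/\beta})$ and let $n\to\infty$.

**(a)⇒(b), for $\beta=2$.** The proof of 1⇒3 in Section 5, with $L=1$, shows that $S_K$ is bounded. So for each $\delta$, condition (7) holds for all sufficiently large balls.

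Let $g:X\to\mathbb R$ satisfy $|g(y)-g(z)|\le1$ on every edge of $\Gamma$. Then $\mathcal E_{7B\setminus K}(g)\le C\pi(B)$. Suppose $\{g\le a\}$ and $\{g\ge b\}$ each fill a fraction $\delta$ of a ball of radius $r\ge r(\delta)$. Lemma 3.1, applied to a truncation of $g$, gives
$$b-a\le C_\delta r.\tag{20}$$

By (a), $\mathbb P^x(Z_n\in B_\Gamma(x,n))\ge\varepsilon$ for all $x\in\Gamma$ and all $n$. By Lemma 2.1(b), $B_\Gamma(x,n)$ fills a fraction $c_\varepsilon$ of $B(x,C_\varepsilon\sqrt n)$. Let $\delta=\min(c_\varepsilon,\delta_0)$, and fix $n$ such that $r_1=C_\varepsilon\sqrt n\ge r(\delta)$.

Since $|g-g(x)|\le n$ on $B_\Gamma(x,n)$, estimate (20) gives $|g(x)-m_g(x,r_1)|\le C$. Applying (20) at successive scales gives
$$|g(x)-m_g(x,2^kr_1)|\le C2^k.$$

Given distinct $x,y\in\Gamma$, take the least $k\ge0$ with $2^kr_1\ge d(x,y)$. Estimate (20) on $B(x,2^{k+1}r_1)$ compares $m_g(x,2^kr_1)$ with $m_g(y,2^kr_1)$. We obtain $|g(x)-g(y)|\le Cd(x,y)$.

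Take $g=\min(d_\Gamma(x,\cdot),T)$ on $\Gamma$ and $g=0$ on $K$, and let $T\to\infty$. This gives $d_\Gamma\le Cd$. ∎

## 8. Sharpness and examples

Consider the lazy simple random walk on $\mathbb Z^D$, $D\ge3$. Its Green function is comparable to $(1+|x-y|)^{2-D}$, where $|\cdot|$ is the $\ell^1$ norm.

Let $A_k=B(0,2^k)\setminus B(0,2^{k-1})$, and let $c_D>0$ be small. For $k$ in a set $I\subset\mathbb N$, choose even integers $2\le\ell_k\le c_D2^k$. Put
$$K=\bigcup_{k\in I}\big(A_k\cap\ell_k\mathbb Z^D\big),\qquad t_k=4^k\ell_k^{-D}\ \ (k\in I),\qquad t_k=0\ \ (k\notin I).$$

**Proposition 8.1.** If $t_k\le c_D2^k$ for all $k$, then
$$-\log\mathbb P^0\big(\sigma_{B(0,2^N)}\le\tau_K\big)\approx\sum_{k\le N}\Phi\big(\theta_K(0,2^k)\big)\approx\sum_{k\le N}\Phi(t_k).$$

*Proof.* Counting lattice points gives $\theta_K(0,2^k)\approx\sum_{j\le k}2^{-(k-j)(D-2)}t_j$. The function $\Phi$ is subadditive, and $\Phi(at)\le\sqrt a\,\Phi(t)$ for $a\le1$. This gives the second comparison. For small $c_D$, Theorem A applies and gives the upper bound in the first comparison.

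For the lower bound, fix $k\in I$ and write $\ell=\ell_k$. Let $D\ell\le\rho\le D\ell^{D/2}$ and $F=\ell\mathbb Z^D\cap B(z,\rho)$. For a large constant $b=b(D)$, the expected number of visits from $z$ to $F$ before leaving $B(z,b\rho)$ is at least $c\rho^2\ell^{-D}$. Also
$$\sup G1_F\le C(1+\rho^2\ell^{-D})\le C.$$
So the walk from $z$ hits $\ell\mathbb Z^D$ before leaving $B(z,b\rho)$ with probability at least $c\rho^2\ell^{-D}$.

Take $\rho=\min(D\ell^{D/2},2^k/(100b))$, which is at least $D\ell$ if $c_D$ is small. After first reaching $|z|=3\cdot2^{k-2}$, the walk makes $\lfloor2^k/(16b\rho)\rfloor$ successive trials of this kind inside $A_k$. They all fail with probability at most
$$\exp(-c2^k\rho\,\ell^{-D})\le\exp(-c'\Phi(t_k)).$$
Multiply over $k\le N$ using the strong Markov property. ∎

Now fix $1<a<D$, and take $\ell_k=2\lceil2^{ak/D}\rceil$ for all large $k$. Then $t_k\approx2^{(2-a)k}$, and for $r\ge1$,
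$$|K\cap B(x,r)|\le C\big(1+r^D(|x|+r)^{-a}\big)\le Cr^{D-a}.$$
Since $K\subset(2\mathbb Z)^D$, any two neighbours of a point of $K$ are joined in $\Gamma$ in at most four steps. So $d_\Gamma\le2d$.

On the other hand, $d(x,K)\le C(1+|x|)^{a/D}=o(|x|)$. The midpoint of a long path from $0$ therefore violates the definition of inner uniformity. So **none of these subgraphs is inner uniform**.

- **If $a>2$,** then $S_K$ is bounded. Theorem D gives two-sided Gaussian bounds for $p^\Gamma$. Theorem B gives, for $x\in\Gamma$,
$$\psi_K(x)\approx\sum_{v\in K}|x-v|^{2-D}\approx d(x,K)^{2-D}+(1+|x|)^{2-a}.$$
- **If $a=2$,** then $\psi_K(0)=1$ by Proposition 8.1, so $\psi_K\equiv1$. Theorem C still applies and estimates the killed heat kernel and the harmonic measure.
- **If $a<2$,** Proposition 8.1 and optional stopping give $\max_{B(0,R+1)}h\ge h(0)\exp(cR^{1-a/2})$ for every profile $h$ and all large dyadic $R$. So $V_h$ is not doubling. Hence Theorem C fails if $r^2$ is replaced by $r^a$ in its hypothesis.
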